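\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of supersolutions in non-divergence form]{Zeros of non-negative supersolutions to Schr\"odinger equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

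\begin{abstract}
We study the problem of H. Brezis on the set $\{u=0\}$, where $u\ge0$, $-Lu+Vu\ge0$ and $V\in L^p$, for all uniformly elliptic operators $L$ in non-divergence form with measurable coefficients. We solve it for every $p\ge1$ other than one explicit exponent $\kappa$, which depends on the dimension and the ellipticity ratio. If $p>\kappa$, the zeros of all non-trivial supersolutions, for all operators at once, lie in a set given by an integral test on $V$. The possible compact zero sets are then exactly the same as for the Laplacian. If $p<\kappa$, every closed set is the zero set of a $C^\infty$ solution. In particular, the theorems of B\'enilan--Brezis and Ancona fail for operators arbitrarily close to the Laplacian.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a connected open subset of $\BR^d$, $d\ge2$, and let $\Lambda>1$. We denote by $\LL_\Lambda$ the class of operators
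\[
Lu=\sum_{i,j=1}^da_{ij}(x)u_{x_ix_j},\qquad I\le a(x)\le\Lambda I,
\]
where $a$ is a Borel function with values in symmetric matrices. No regularity of $a$ is assumed.

{\bf Formulation of the problem.} A question going back to H. Brezis asks where a non-trivial function $u$ satisfying
\begin{equation}\label{eq1.1}
-Lu+Vu\ge0,\qquad u\ge0,
\end{equation}
can vanish when $V$ is singular. For bounded $V$ it vanishes nowhere, by Hopf's strong maximum principle \cite{Hopf}.

For symmetric operators the question is well understood. B\'enilan and Brezis \cite{BB} showed that $u$ cannot have compact support if $L=\Delta$ and $V\in L^1$. Ancona \cite{Ancona} (see also \cite{BP}) proved, for operators in divergence form, that $\{u=0\}$ then has Newtonian capacity zero. Orsina and Ponce \cite{OP} treated $L=\Delta$ and $V\in L^p$, $p>1$. They showed that the compact zero sets are exactly the null sets of the Bessel capacity $C_p$ of order two. Klimsiak \cite{K} considered self-adjoint Markov generators with a strictly positive Green function. He located all possible zeros in a set defined by the Green function and $V$.

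These results rest on the symmetry of the operator. They do not apply to $\LL_\Lambda$, although this is the class of Hopf's theorem and the class which governs fully nonlinear equations. The results for $\LL_\Lambda$ and $V\in L^p$ that we know of come from the Aleksandrov estimate
\begin{equation}\label{eq1.2}
\sup_B|w|\le C\|Lw\|_{L^p(B)},\qquad w=0\ \text{ on }\partial B .
\end{equation}
It holds for $p=d$ (see \cite[Chapter 9]{GT}) and for $p$ slightly below $d$ \cite{FS}. The best exponent, asked for by Pucci \cite{Pucci}, was found in the plane by Astala, Iwaniec and Martin \cite{AIM}. In higher dimensions it was found recently by Chen, Trudinger and Wang \cite{CTW}; see also Kuo and Trudinger \cite{KT}, and Hung and Wu \cite{HW} for Pucci's normalization of ellipticity. However, \eqref{eq1.2} excludes zeros altogether, and it is false for $p\le d/2$ even for the Laplacian. It therefore gives no information in the range where zeros do occur.

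{\bf Main results of the paper.} For $\beta>0$ put
\[
b_j=\frac{d-j}{1+\beta},\qquad c_j=\frac{j\beta}{1+\beta}.
\]
For $1\le m<d$ let $J_m(\beta)$ be the matrix acting on $\varphi=(\varphi_0,\dots,\varphi_{m-1})$ by
\begin{equation}\label{eq1.3}
(J_m(\beta)\varphi)_j=b_j(\varphi_j-\varphi_{j+1})+c_j(\varphi_j-\varphi_{j-1}),\qquad 0\le j<m,
\end{equation}
with the convention $\varphi_{-1}=\varphi_m=0$. Let $\kappa_m(\beta)$ be its smallest eigenvalue. This is the decay rate of an Ehrenfest chain killed on reaching $m$. We set
\begin{equation}\label{eq1.4}
\kappa=\kappa(d,\Lambda):=\max_{1\le m<d}\kappa_m(\beta_m),\qquad\beta_m:=\frac{d-m}{m\Lambda}.
\end{equation}
These numbers were introduced in \cite{CTW}, where the threshold for \eqref{eq1.2} is shown to be the largest of $d/2$ and $\kappa(n,\Lambda)$, $2\le n\le d$. One has $1<\kappa<d$.

Supersolutions need not be continuous, so we define the zero set by averages:
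\[
Z(u):=\Big\{x\in D:\ \liminf_{r\to0^+}\fint_{B(x,r)}u\,dy=0\Big\}.
\]
The exceptional set of a potential is
\[
N_V:=\Big\{x\in D:\ \int_0^r\Big(\fint_{B(x,t)}(V^+)^s\,dy\Big)^{1/s}t\,dt=\infty\ \text{ for all }s>\kappa\text{ and all small }r>0\Big\}.
\]
It depends only on $V$ and $\Lambda$.

\begin{main}\label{th1}
Let $p>\kappa$, $V\in L^p_{loc}(D)$ and $L\in\LL_\Lambda$. If $u\in W^{2,p}_{loc}(D)$ satisfies \eqref{eq1.1} a.e.\ and is non-trivial, then
\[
Z(u)\subset N_V,\qquad C_p(N_V)=0 .
\]
In particular, $Z(u)$ is empty if $p>d/2$, and has Hausdorff dimension at most $d-2p$ if $p\le d/2$.
\end{main}

We prove this for a wider class of supersolutions (Definition \ref{def2.1}). It follows from a pointwise lower bound which requires no smallness of $V$ (Theorem \ref{th5.1}). Below $\kappa$, no restriction on the zero set survives, even for smooth solutions.

\begin{main}\label{th2}
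Let $1\le p<\kappa$, $\varepsilon>0$, and let $F$ be any relatively closed subset of $D$. There exist $L\in\LL_\Lambda$, a function $V$ with $\|V\|_{L^p(D)}<\varepsilon$, and $u\in C^\infty(D)$ such that
\[
u\ge0,\qquad -Lu+Vu=0\ \text{ everywhere in }D,\qquad\{u=0\}=F.
\]
\end{main}

The same $u$ satisfies \eqref{eq1.1} with the non-negative potential $V^+$. Since $\kappa>1$, for every $\Lambda>1$ there are compactly supported solutions with $V\in L^1$. Together the two theorems classify the zero sets.

\begin{main}\label{th3}
Let $p\in[1,\infty)\setminus\{\kappa\}$. A compact set $K\subset D$ is the zero set of a smooth non-negative solution to $-Lu+Vu=0$, for some $L\in\LL_\Lambda$ and $V\in L^p_{loc}(D)$, if and only if
\begin{enumerate}
\item either $p<\kappa$,
\item or $p>\kappa$ and $C_p(K)=0$.
\end{enumerate}
\end{main}

Thus the zero sets do not grow gradually with $\Lambda$. They remain those of the Laplacian until $\kappa(d,\Lambda)$ reaches $p$, and beyond that value they are arbitrary.

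{\bf The critical exponent.} We have $\kappa(2,\Lambda)=2\Lambda/(\Lambda+1)$ and $\kappa(3,\Lambda)=3\Lambda/(\Lambda+2)$. In every dimension $\kappa\to1$ as $\Lambda\to1$. Take for instance $d=3$ and $\Lambda=3/2$. There are no zeros for $p>3/2$, the zero set has dimension at most $3-2p$ for $9/7<p\le3/2$, and it can be any closed set for $p<9/7$. The transition at $9/7$ cannot be seen from \eqref{eq1.2}.

{\bf Final comments.} The case of Theorem \ref{th1} in which \eqref{eq1.2} holds is essentially a consequence of \cite{AIM,CTW}. The new results are the range $\kappa<p\le d/2$, the location of the zeros, and Theorem \ref{th2}. We do not decide the borderline case $p=\kappa$.

The proofs owe much to \cite{CTW}. We quote their integral inequality (Theorem \ref{th.CTW}). The two matrix bounds in Proposition \ref{prop3.3}, and the idea of reducing them to matrices with two eigenvalues, are also theirs. We need these bounds below $d/2$, and we give a different proof, based on hyperbolic polynomials and majorization. The splitting of diagonal matrices in Lemma \ref{lm6.1} is the one used in \cite{CTW} for counterexamples to \eqref{eq1.2}. It belongs to the method of laminates \cite{AFS,MS}. The summation over dyadic balls in Proposition \ref{prop4.2} follows \cite{FS,HW}. The potential in the definition of $N_V$ is of Wolff type, as in \cite{Labutin}. Exponential lower bounds such as \eqref{eq5.1} are known for symmetric operators \cite{GH}.

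\section{Notation and standing assumptions}

Throughout, $|S|$ is the Frobenius norm of a symmetric matrix $S$, and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are meant entrywise.

\subsection{Supersolutions}
If $S$ has eigenvalues $\lambda_1,\dots,\lambda_d$, we put
\[
\MM^-(S)=\sum_i\lambda_i^+-\Lambda\sum_i\lambda_i^-,\qquad\MM^+(S)=-\MM^-(-S).
\]
These are the minimum and the maximum of $\tr(aS)$ over $I\le a\le\Lambda I$. They are attained at matrices $a_\mp(S)$ which depend on $S$ in a Borel way.

\begin{definition}\label{def2.1}
Let $V\in L^p_{loc}(D)$. A non-negative $u\in L^1_{loc}(D)$ is an {\em $L^p$-supersolution} if for every ball $B\Subset D$ there are $f\in L^p(B)$ and non-negative $u_n\in C^2(\overline B)$ such that
\[
u_n\to u\ \text{ a.e.},\qquad f\le V^+u\ \text{ a.e.},\qquad\|(\MM^-(D^2u_n)-f)^+\|_{L^p(B)}\to0 .
\]
\end{definition}

\begin{remark}\label{rem2.2}
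If $u\in W^{2,p}_{loc}(D)$ satisfies \eqref{eq1.1} a.e.\ for some $L\in\LL_\Lambda$, then $u$ is an $L^p$-supersolution. To see this, mollify $u$ and take $f=\MM^-(D^2u)$. The definition also covers a.e.\ limits of locally uniformly bounded classical solutions $u_n\ge0$ of $-L_nu_n+V_nu_n\ge0$, where $L_n\in\LL_\Lambda$ and $V_n\to V$ in $L^p_{loc}(D)$.
\end{remark}

We use the Krylov--Safonov inequalities \cite[Theorem 9.22, Corollary 9.25]{GT}. There are $\varepsilon_0,C>0$, depending only on $d,\Lambda$, with the following property. If $L\in\LL_\Lambda$, $0\le z\in W^{2,d}(B(x,2r))$ and $Lz\le0$, then
\begin{equation}\label{eq2.1}
\Big(\fint_{B(x,r)}z^{\varepsilon_0}\Big)^{1/\varepsilon_0}\le C\inf_{B(x,r)}z .
\end{equation}
If $Lz=0$, the left-hand side may be replaced by $\sup_{B(x,r)}z$.

\subsection{Potentials and capacity}
Let $G_2$ be the kernel of $(1-\Delta)^{-1}$ on $\BR^d$. For $p>1$ we set
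\[
C_p(A)=\inf\{\|f\|^p_{L^p}:\ f\ge0,\ G_2*f\ge1\text{ on }A\}.
\]
This capacity has the same null sets as the $W^{2,p}$ capacity used in \cite{OP}. For $p\le d/2$ they have Hausdorff dimension at most $d-2p$, and for $p>d/2$ they are empty (see \cite{AH}). For Borel $g\ge0$ on $\BR^d$ and $s\ge1$ put
\[
W^R_sg(x)=\int_0^R\Big(\fint_{B(x,t)}g^s\Big)^{1/s}t\,dt .
\]
The map $g\mapsto W^R_sg$ is monotone and subadditive.

\begin{lemma}\label{lm2.3}
\begin{enumerate}
\item[(i)] $\|W_s^Rg\|_{L^s}\le R^2\|g\|_{L^s}$.
\item[(ii)] $\fint_{B(x,r)}W^R_sg\le C\,W^{4R}_sg(x)$ for $0<r\le R$.
\item[(iii)] If $g\in L^p(\BR^d)$ and $s<p$, then $C_p(\{W^1_sg=\infty\})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is Minkowski's inequality.

For (ii), write $A(y,t)=(\fint_{B(y,t)}g^s)^{1/s}$. If $y\in B(x,r)$ and $t\ge r$, then $A(y,t)\le2^dA(x,2t)$. If $t<r$, then Jensen's inequality and Fubini's theorem give $\fint_{B(x,r)}A(y,t)\,dy\le2^dA(x,2r)$. Since $r^2A(x,2r)\le C\int_{2r}^{4r}A(x,t)\,t\,dt$, integration in $t$ yields (ii).

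For (iii), let $g_*$ be the $s$-th root of the uncentered maximal function of $g^s$. Then $g_*\in L^p$ and $A(x,t)\le\fint_{B(x,t)}g_*$. Hence
\[
W^1_sg(x)\le C\int_{B(x,1)}g_*(y)\int_{|x-y|}^1t^{1-d}\,dt\,dy\le C\,G_2*g_*(x),
\]
and the set $\{G_2*g_*=\infty\}$ is $C_p$-null.
\end{proof}

\subsection{The exponent $\kappa$}
The matrix $J_m(\beta)$ is tridiagonal with negative off-diagonal entries, so it is similar to a symmetric matrix with the same diagonal. By the Perron--Frobenius theorem, $\kappa_m(\beta)$ has a strictly positive left eigenvector. Pairing with this vector shows that for $\varphi\ge0$, $\varphi\ne0$,
\begin{equation}\label{eq2.2}
J_m(\beta)\varphi\ge s\varphi\ \Rightarrow\ \kappa_m(\beta)\ge s,\qquad
J_m(\beta)\varphi\le s\varphi\ \Rightarrow\ \kappa_m(\beta)\le s .
\end{equation}
We have $\kappa_m(\beta)\le b_0<d$ and $\kappa_1(\beta_1)=d\Lambda/(\Lambda+d-1)>1$. Therefore $1<\kappa<d$.

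Clearly $\kappa$ is continuous in $\Lambda$. For $\Lambda=1$ the vector $\varphi_j=1-j/m$ satisfies $J_m(\beta_m)\varphi=\varphi$, so $\kappa\to1$ as $\Lambda\to1$. For $d=3$ a direct computation gives $\det(J_2(\beta_2)-\kappa_1(\beta_1)I)<0$, whence $\kappa(3,\Lambda)=\kappa_1(\beta_1)$.

\subsection{Hessian cones}
Let $\sigma_j$ be the $j$-th elementary symmetric polynomial on $\BR^d$, with $\sigma_0=1$, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We use the following classical facts (see \cite{CNS,Garding}).
\begin{itemize}
\item $\Gamma_k$ is an open convex symmetric cone, stable under addition of vectors $\xi\ge0$. Each $\lambda\in\Gamma_k$ has at least $k$ positive entries.
\item On $\Gamma_k$ the function $\sigma_k^{1/k}$ is concave and has positive partial derivatives. Moreover, $\sigma_k^{(k-1)/k}\le C\sigma_{k-1}$.
\item For $\lambda\in\Gamma_k$ and $j\le k$, all roots of $x\mapsto\sigma_j(\lambda+x\mathbf 1)$ are negative.
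\item $\sigma_j(z_1,\dots,z_d)\ne0$ if all $z_i$ lie in one open half-plane of $\mathbb C$ whose boundary contains $0$.
\end{itemize}
Symmetric functions are applied to matrices through their eigenvalues. We quote three results.

\begin{theorem}[{\cite[Theorems 1 and 2]{CNS}}]\label{th.CNS}
Let $\Gamma\ne\BR^d$ be an open convex symmetric cone containing $(0,\infty)^d$. Let $\phi>0$ be a smooth, symmetric, concave, $1$-homogeneous function on $\Gamma$ with positive partial derivatives. Assume that $\phi$ tends to $0$ at $\partial\Gamma$, and that $\phi(\lambda+Re_d)\to\infty$ locally uniformly in $\Gamma$ as $R\to\infty$. Then for every ball $B$ and every strictly positive $g\in C^\infty(\overline B)$ there is $z\in C^\infty(\overline B)$ such that $z=0$ on $\partial B$, the eigenvalues of $D^2z$ lie in $\Gamma$, and $\phi(D^2z)=g$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.3]{BGLS}}]\label{th.BGLS}
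Let $h$ be a real homogeneous polynomial of degree $d$, and let $h(e)\neq0$. Assume that for every real vector $x$ one has $h(x+re)=h(e)\prod_{i=1}^d(r+\nu_i(x))$ with all $\nu_i(x)$ real. Then the sum of the $l$ smallest numbers $\nu_i(x)$ is a concave function of $x$, for every $l\le d$.
\end{theorem}

Let $1\le k\le d-1$ and $k<s<k+1$. For $\lambda\in\Gamma_k$ with $k$-th largest entry $b$, put
\begin{equation}\label{eq2.3}
Q(\lambda)=(-1)^k\sum_{j=0}^d\frac{(-1)^j\sigma_j(\lambda)\,b^{s-j}}{s-j}.
\end{equation}
The next result is a consequence of the Morse inequalities. It holds for all such $k$ and $s$, whether or not $s>d/2$.

\begin{theorem}[{\cite[Proposition 3.2]{CTW}}]\label{th.CTW}
Let $B$ be the unit ball. Let $z\in C^2(\overline B)$ vanish on $\partial B$, and let the eigenvalues of $D^2z$ lie in $\Gamma_k$. Then the outer normal derivative $z_\nu$ is non-negative and
\[
\int_BQ(D^2z)\,dx\ge\frac{(d-1)!}{\prod_{j=0}^d|s-j|}\int_{\partial B}z_\nu^s\,dS .
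\]
\end{theorem}

\section{Majorization and the sign of $Q$}

In this section $k$ and $s$ are as in \eqref{eq2.3}. We put $\theta=s-k+1\in(1,2)$ and $n=d-k+1$. Our goal is to show that $Q$ can be positive only where $\MM^-$ is positive.

For a polynomial $P(t)=\sum_j\alpha_jt^j$, a non-integer $q$ and $T>0$, let
\[
I_q(P,T)=\sum_j\frac{\alpha_jT^{j-q}}{j-q}.
\]
A termwise check gives
\begin{equation}\label{eq3.1}
\partial_TI_q(P,T)=P(T)T^{-q-1},\qquad qI_q(P,T)=I_{q-1}(P',T)-P(T)T^{-q}.
\end{equation}
For $\lambda\in\Gamma_k$ set $P_0(t)=\prod_i(1-t\lambda_i)$ and $P_j=(-1)^jP_0^{(j)}$. For $j\le k$ these polynomials have only real roots, and $P_j(0)=j!\,\sigma_j(\lambda)>0$. Hence there is $\mu=\mu(\lambda)\in\BR^n$, unique up to order, such that
\begin{equation}\label{eq3.2}
P_{k-1}(t)=(k-1)!\,\sigma_{k-1}(\lambda)\prod_{i=1}^n(1-t\mu_i).
\end{equation}
We write $\Sigma_l(\mu)$ for the sum of the $l$ smallest entries of $\mu$. Note that $\Sigma_n(\mu)=k\sigma_k(\lambda)/\sigma_{k-1}(\lambda)>0$. Finally, let
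\[
\Psi(\mu)=\int_0^\infty\Big[\prod_{i=1}^n(1-t\mu_i)^+-1+t\,\Sigma_n(\mu)\Big]t^{-\theta-1}\,dt .
\]
The integral converges because $1<\theta<2$, and $\Psi$ is homogeneous of degree $\theta$.

\begin{lemma}\label{lm3.1}
There is $c_0=c_0(k,s)>0$ such that $Q(\lambda)\le c_0\,\sigma_{k-1}(\lambda)\Psi(\mu(\lambda))$ on $\Gamma_k$. If all positive entries of $\lambda$ are equal, then equality holds and all positive entries of $\mu(\lambda)$ are equal.
\end{lemma}
\begin{proof}
Let $j\le k-2$, and let $t_1\le t_2\le\dots$ be the positive roots of $P_j$, counted with multiplicity. The function $P_j'/P_j$ is negative at $0$ and decreases between consecutive roots. So $P_{j+1}$ has no root in $[0,t_1)$. By interlacing, its $i$-th positive root lies in $[t_i,t_{i+1}]$.

It follows by induction that $P_j$ has at least $k-j$ positive roots for $j\le k-1$. Let $T_j$ be the $(k-j)$-th of them, and put
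\[
Q_j=(-1)^{k-j-1}I_{s-j}(P_j,T_j).
\]
Then $Q_0=Q(\lambda)$. For $j\le k-2$ we have $T_{j+1}\le T_j$, and $P_{j+1}$ has the sign $(-1)^{k-j-1}$ on $(T_{j+1},T_j)$. Applying the second and then the first identity in \eqref{eq3.1}, we get
\[
(s-j)Q_j=(-1)^{k-j-2}I_{s-j-1}(P_{j+1},T_j)\le Q_{j+1}.
\]
Splitting the integral defining $\Psi$ at $T_{k-1}=1/\max_i\mu_i$ gives $Q_{k-1}=(k-1)!\,\sigma_{k-1}(\lambda)\Psi(\mu)$. This proves the inequality.

If the positive roots of $P_0$ coincide, then by the first paragraph all positive roots of $P_0,\dots,P_{k-1}$ are the same number. Hence $T_0=\dots=T_{k-1}$, and every step above is an equality.
\end{proof}

\begin{lemma}\label{lm3.2}
For $1\le l\le n$, the function $\lambda\mapsto\Sigma_l(\mu(\lambda))$ is symmetric, concave and non-decreasing on $\Gamma_k$.
\end{lemma}
\begin{proof}
Consider the homogeneous polynomial of degree $d$
\[
h(y,\lambda)=\sum_{\#A=k-1}\ \prod_{i\in A}\lambda_i\prod_{j\notin A}(y+\lambda_j)
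=\prod_{j=1}^d(y+\lambda_j)\cdot\sigma_{k-1}\Big(\frac{\lambda_1}{y+\lambda_1},\dots,\frac{\lambda_d}{y+\lambda_d}\Big).
\]
By \eqref{eq3.2}, $h(y,\lambda)=\sigma_{k-1}(\lambda)\prod_i(y+\mu_i)$ for $\lambda\in\Gamma_k$.

If $\operatorname{Im}y>0$, then $z\mapsto z/(y+z)$ maps the upper half-plane onto an open disc with $0$ on its boundary. Therefore $h\ne0$ when all its variables have positive imaginary parts. Consequently, for $\varepsilon>0$ Theorem \ref{th.BGLS} applies with $e=(1,\varepsilon\mathbf 1)$. Write
\[
h(r,\lambda+\varepsilon r\mathbf 1)=h(e)\prod_{i=1}^d(r+\nu_i^\varepsilon(\lambda)).
\]
The sum of the $l$ smallest $\nu^\varepsilon_i(\lambda)$ is concave in $\lambda$.

Fix $\lambda\in\Gamma_k$ and let $\varepsilon\to0$. The left-hand side tends to $h(r,\lambda)$, so $n$ of the numbers $\nu_i^\varepsilon$ converge to $\mu_1,\dots,\mu_n$. Substituting $r=x/\varepsilon$, we also have
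\[
\varepsilon^nh(x/\varepsilon,\lambda+x\mathbf 1)\to x^n\sigma_{k-1}(\lambda+x\mathbf 1).
\]
The limit has $k-1$ negative roots, so the remaining $k-1$ numbers $\nu_i^\varepsilon$ tend to $+\infty$. Thus $\Sigma_l(\mu(\lambda))$ is a pointwise limit of concave functions on $\Gamma_k$.

This function is clearly symmetric and $1$-homogeneous. Being concave, it is superadditive and continuous. It is positive on $(0,\infty)^d$, where $P_{k-1}$ has only positive roots. Hence it is non-decreasing.
\end{proof}

\begin{proposition}\label{prop3.3}
Let $\lambda\in\Gamma_k$.
\begin{enumerate}
\item[(i)] $Q(\lambda)\le C\sigma_k(\lambda)^{s/k}$, where $C=C(d,s)$.
\item[(ii)] If $s>\kappa(d,\Lambda)$ and $Q(\lambda)>0$, then $\sum_i\lambda_i^+>\Lambda\sum_i\lambda_i^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\mu=\mu(\lambda)$. Since $\prod_i(1-t\mu_i)^+\le e^{-t\Sigma_n(\mu)}$, we have $\Psi(\mu)\le C\Sigma_n(\mu)^\theta$. By Lemma \ref{lm3.1},
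\[
Q(\lambda)\le C\sigma_{k-1}^{1-\theta}\sigma_k^\theta\le C\sigma_k^{s/k}.
\]
This is (i).

To prove (ii), suppose that $Q(\lambda)>0$ and $\sum_i\lambda_i^+\le\Lambda\sum_i\lambda_i^-$. Then $\Psi(\mu)>0$ by Lemma \ref{lm3.1}. We may assume that the negative entries of $\lambda$ are the first $m$, where $1\le m<d$. By homogeneity we may also assume that $\sum_i\lambda_i^+=d-m$. Put $\beta=\beta_m$. Let $\lambda^j$ be the vector whose first $j$ entries are $-\beta$ and whose other entries are $1$.

{\bf Step 1.} We show that $\lambda^j\in\Gamma_k$ and $Q(\lambda^j)>0$ for $0\le j\le m$.

Average $\lambda$ over the permutations preserving $\{1,\dots,m\}$. The resulting vector $\bar\lambda$ lies in $\Gamma_k$, and $\bar\lambda\le\lambda^m\le\lambda^j$. So $\lambda^j\in\Gamma_k$. By Lemma \ref{lm3.2}, $\mu':=\mu(\lambda^j)$ satisfies $\Sigma_l(\mu')\ge\Sigma_l(\mu)$ for all $l$. Let $\tau=\Sigma_n(\mu)/\Sigma_n(\mu')\in(0,1]$. We claim that
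\begin{equation}\label{eq3.3}
\Sigma_l(\tau\mu')\ge\Sigma_l(\mu),\qquad0\le l\le n .
\end{equation}
Let $l_0$ be the number of non-positive entries of $\mu'$. For $l\le l_0$ we have $\Sigma_l(\mu')\le0$, so $\tau\Sigma_l(\mu')\ge\Sigma_l(\mu')\ge\Sigma_l(\mu)$. For $l=n$ equality holds in \eqref{eq3.3}. On $l_0\le l\le n$ the right-hand side is convex in $l$. The left-hand side is affine there, because the positive entries of $\mu'$ are equal. This proves \eqref{eq3.3}.

By \eqref{eq3.3}, $\tau\mu'$ is majorized by $\mu$. It is therefore a convex combination of permutations of $\mu$. For each $t$ the function $\mu\mapsto\prod_i(1-t\mu_i)^+$ is symmetric and log-concave, so $\Psi(\tau\mu')\ge\Psi(\mu)>0$. The equality case of Lemma \ref{lm3.1} now gives $Q(\lambda^j)>0$.

{\bf Step 2.} Let $R_j(t)=(1-t)^{d-j}(1+\beta t)^j$, so that
\[
\varphi_j:=Q(\lambda^j)=(-1)^{k-1}I_s(R_j,1).
\]
Differentiation gives
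\[
tR_j'=b_j(R_j-R_{j+1})+c_j(R_j-R_{j-1}).
\]
For $j<m$ we have $R_j(1)=0$, so $I_s(tR_j',1)=I_{s-1}(R_j',1)=sI_s(R_j,1)$ by \eqref{eq3.1}. Hence
\[
s\varphi_j=b_j(\varphi_j-\varphi_{j+1})+c_j(\varphi_j-\varphi_{j-1}),\qquad0\le j<m .
\]
Since $\varphi_m>0$, the positive vector $\varphi=(\varphi_0,\dots,\varphi_{m-1})$ satisfies $J_m(\beta)\varphi\ge s\varphi$. By \eqref{eq2.2}, $\kappa\ge s$, a contradiction.
\end{proof}

\section{Estimates for Green potentials}

In this section $L\in\LL_\Lambda$ has smooth coefficients on $\BR^d$, $s>\kappa$, and the constants depend only on $d,\Lambda,s$. For a ball $B$ and a bounded Borel $g\ge0$, we denote by $R^Bg$ the solution $w\in W^{2,d}(B)\cap C(\overline B)$ of
\[
-Lw=g\ \text{ in }B,\qquad w=0\ \text{ on }\partial B .
\]
We first show that \eqref{eq1.2} remains true below $d/2$ if the supremum is replaced by the mean.

\begin{proposition}\label{prop4.1}
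If $B$ has radius $r$, then $\fint_BR^Bg\le Cr^2(\fint_Bg^s)^{1/s}$.
\end{proposition}
\begin{proof}
By scaling we may assume that $B$ is the unit ball. By H\"older's inequality we may assume that $k<s<k+1$, where $k=\lfloor\kappa\rfloor$. By approximation in $L^d$ we may assume that $g$ is smooth and strictly positive on $\overline B$.

For $A\subset\{1,\dots,d\}$ let $\ell_A(\lambda)=\sum_{i\notin A}\lambda_i+\Lambda\sum_{i\in A}\lambda_i$. Then $\MM^-=\min_A\ell_A$. On the cone $\Gamma=\Gamma_k\cap\{\MM^->0\}$ define
\[
\phi=\Big(\sigma_k^{-1/k}+\sum_A\ell_A^{-1}\Big)^{-1}.
\]
The function $(\sum_ix_i^{-1})^{-1}$ is concave and increasing in positive variables $x_i$. The functions $\sigma_k^{1/k}$ and $\ell_A$ are concave and increasing, and they tend to infinity along $\lambda+Re_d$. It follows that $\Gamma$ and $\phi$ satisfy the assumptions of Theorem \ref{th.CNS}.

We claim that
\begin{equation}\label{eq4.1}
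Q\le C\phi^s\quad\text{on }\Gamma .
\end{equation}
Choose $\Lambda'>\Lambda$ with $\kappa(d,\Lambda')<s$. If $Q(\lambda)>0$, then Proposition \ref{prop3.3}(ii), applied with $\Lambda'$, gives
\[
\ell_A(\lambda)\ge\MM^-(\lambda)\ge(1-\Lambda/\Lambda')\sum_i\lambda_i^+\ge c\,\sigma_k(\lambda)^{1/k}.
\]
Thus $\phi(\lambda)\ge c\,\sigma_k(\lambda)^{1/k}$, and \eqref{eq4.1} follows from Proposition \ref{prop3.3}(i).

Let $z$ be the solution of $\phi(D^2z)=g$ given by Theorem \ref{th.CNS}. Then $Lz\ge\MM^-(D^2z)\ge g$, so $R^Bg\le-z$ by the maximum principle. Since $\Delta z\ge0$, Green's formula yields
\[
\int_BR^Bg\le-\int_Bz=\int_B\frac{1-|x|^2}{2d}\,\Delta z\le\int_B\Delta z=\int_{\partial B}z_\nu .
\]
By Theorem \ref{th.CTW} and \eqref{eq4.1}, $\int_{\partial B}z_\nu^s\le C\int_Bg^s$. H\"older's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop4.2}
If $B$ has radius $R$, then $R^Bg\le C\,W^{4R}_s(g\mathbf 1_B)$ in $B$.
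\end{proposition}
\begin{proof}
Extend $g$ by zero outside $B$. Fix $x\in B$ and put $w_r=R^{B(x,r)}g$. By the maximum principle, $R^Bg(x)\le w_{2R}(x)$, and $w_r(x)\le r^2\sup g\to0$ as $r\to0$.

In $B(x,r/2)$ the function $w_r-w_{r/2}$ is non-negative, is annihilated by $L$, and is at most $w_r$. By Harnack's inequality and Proposition \ref{prop4.1},
\[
w_r(x)-w_{r/2}(x)\le C\fint_{B(x,r/4)}w_r\le Cr^2\Big(\fint_{B(x,r)}g^s\Big)^{1/s}\le C\int_r^{2r}\Big(\fint_{B(x,t)}g^s\Big)^{1/s}t\,dt .
\]
It remains to sum over $r=2^{1-j}R$, $j\ge0$.
\end{proof}

\section{Location of zeros above the critical exponent}

\begin{theorem}\label{th5.1}
Let $\kappa<s\le p$, $V\in L^p_{loc}(D)$, and let $u$ be an $L^p$-supersolution. Let $B'=B(x_0,R)$ and $B=B(x_0,2R)\Subset D$. Assume that $|\{u>\alpha\}\cap B'|\ge\eta|B'|$ for some $\alpha,\eta>0$. Then
\begin{equation}\label{eq5.1}
u\ge\alpha\exp\big(-C-C\,W^{8R}_s(V^+\mathbf 1_B)\big)\quad\text{a.e.\ in }B',
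\end{equation}
where $C$ depends only on $d,\Lambda,s,\eta$.
\end{theorem}
\begin{proof}
We may assume that $\alpha=1$. Put $U=W^{8R}_s(V^+\mathbf 1_B)$, and let $u_n,f$ be as in Definition \ref{def2.1}. The set $\{a:I\le a\le\Lambda I\}$ is convex and $D^2u_n$ is uniformly continuous. Hence a partition of unity gives $L_n\in\LL_\Lambda$ with smooth coefficients such that $L_nu_n\le\MM^-(D^2u_n)+1/n$ on $\overline B$.

{\bf Step 1.} We pass to a small power of $u_n$. Fix $\tau,\vartheta\in(0,1]$ and let
\[
h(t)=\Big(\frac{t+\tau}{1+t+\tau}\Big)^\vartheta,\qquad t\ge0 .
\]
This function is concave and increasing, $h'(t)\le\vartheta/(t+\tau)$, and $h\ge1/2$ on $[1,\infty)$. Therefore
\[
L_nh(u_n)\le\vartheta g_n,\qquad g_n:=\frac{(L_nu_n)^+}{u_n+\tau}.
\]
By dominated convergence, $f^+/(u_n+\tau)$ tends in $L^p(B)$ to $f^+/(u+\tau)$, which is at most $V^+$. It follows that $e_n:=(g_n-V^+)^+\mathbf 1_B$ tends to $0$ in $L^p$.

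{\bf Step 2.} Let $w_n=R^Bg_n$, the potential being taken for $L_n$. The function $z_n=h(u_n)+\vartheta w_n$ is non-negative, and $L_nz_n\le0$ in $B$. By Fatou's lemma, for large $n$ we have $z_n\ge1/2$ on a subset of $B'$ of measure at least $\eta|B'|/2$. By \eqref{eq2.1}, $z_n\ge2\gamma$ in $B'$, where $\gamma\in(0,1)$ depends only on $d,\Lambda,\eta$. Proposition \ref{prop4.2} now gives
\[
(u_n+\tau)^\vartheta\ge h(u_n)\ge2\gamma-C_0\vartheta\,(U+W^{8R}_se_n)\quad\text{in }B' .
\]
By Lemma \ref{lm2.3}(i), $U<\infty$ a.e., and $W^{8R}_se_n\to0$ a.e.\ along a subsequence.

{\bf Step 3.} Let $n\to\infty$, and then let $\tau\to0$ along a sequence. For a.e.\ $x\in B'$ we obtain
\[
u(x)^\vartheta\ge2\gamma-C_0\vartheta\,U(x)
\]
for all rational $\vartheta\in(0,1]$, and hence for all $\vartheta\in(0,1]$. Choosing $\vartheta=\gamma/(1+C_0U(x))$, we get $u(x)\ge\gamma^{(1+C_0U(x))/\gamma}$. This is \eqref{eq5.1}.
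\end{proof}

By Remark \ref{rem2.2}, the next result contains Theorem \ref{th1}.

\begin{theorem}\label{th5.2}
Let $p>\kappa$ and $V\in L^p_{loc}(D)$. Then $C_p(N_V)=0$. Every non-trivial $L^p$-supersolution $u$ is strictly positive a.e., and $Z(u)\subset N_V$.
\end{theorem}
\begin{proof}
Let $s\in(\kappa,p)$. For every ball $B\Subset D$ we have $N_V\cap B\subset\{W^1_s(V^+\mathbf 1_B)=\infty\}$. So $C_p(N_V)=0$ by Lemma \ref{lm2.3}(iii).

By Theorem \ref{th5.1}, every point of $D$ has a neighborhood in which either $u=0$ a.e.\ or $u>0$ a.e. Since $D$ is connected and $u$ is non-trivial, $u>0$ a.e.\ in $D$.

Let $x\in D\setminus N_V$ and $B=B(x,2R)\Subset D$. The averages in the definition of $N_V$ increase with $s$, so there is $s\in(\kappa,p]$ with $W^{32R}_s(V^+\mathbf 1_B)(x)<\infty$. Theorem \ref{th5.1} applies with $x_0=x$ and some $\alpha,\eta>0$. By Jensen's inequality and Lemma \ref{lm2.3}(ii),
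\[
\fint_{B(x,r)}u\ge\alpha\exp\big(-C-C\,W^{32R}_s(V^+\mathbf 1_B)(x)\big)>0,\qquad0<r\le R .
\]
Thus $x\notin Z(u)$.
\end{proof}

\section{Failure of the strong maximum principle below the critical exponent}

In this section $1\le p<\kappa$ and $Y=(0,1)^d$. The set
\[
\mathcal O=\{S:\ \MM^-(S)<0<\MM^+(S)\}
\]
is an open cone, and $\mathcal O=-\mathcal O$. A function whose Hessian lies in $\mathcal O$ is annihilated by some operator from $\LL_\Lambda$, so a potential is needed only where the Hessian leaves $\mathcal O$. Put $G(S)=0$ for $S\in\mathcal O$ and $G(S)=|S|^p$ otherwise. Let
\[
\Phi(S)=\inf\Big\{\int_YG(S+D^2\psi)\,dx:\ \psi\in C_c^\infty(Y)\Big\}.
\]

\begin{lemma}\label{lm6.1}
$\Phi\equiv0$.
\end{lemma}
\begin{proof}
Clearly $0\le\Phi\le G$, $\Phi(tS)=|t|^p\Phi(S)$ for real $t$, and $\Phi$ is invariant under permutations of the coordinates.

{\bf Step 1.} We show that $\Phi$ is convex in every direction $\xi\otimes\xi$, $|\xi|=1$. Let $S=\tau S'+(1-\tau)S''$ with $S'-S''=c\,\xi\otimes\xi$ and $0<\tau<1$, and let $\eta>0$ be small.

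Take a smooth $1$-periodic $h$ with $|h''|\le|c|$ such that $h''=(1-\tau)c$ on an interval of length $\tau-\eta$, and $h''=-\tau c$ on an interval of length $1-\tau-\eta$. Take $\chi\in C_c^\infty(Y)$ with $0\le\chi\le1$ and $\chi=1$ on a cube of volume $1-\eta$. Put $\psi_N(x)=N^{-2}\chi(x)h(N\xi\cdot x)$. For large $N$ we have $|D^2\psi_N|\le|c|+1$. Moreover, $S+D^2\psi_N$ equals $S'$ on an open set of measure at least $\tau-3\eta$, and equals $S''$ on an open set of measure at least $1-\tau-3\eta$.

Fill these two sets, up to measure $\eta$, with finitely many disjoint cubes $x+rY$. On each cube add $r^2\psi((\cdot-x)/r)$ to $\psi_N$, where $\psi$ is optimal within $\eta$ for $S'$ or $S''$, respectively. This gives $\Phi(S)\le\tau\Phi(S')+(1-\tau)\Phi(S'')+C\eta$, with $C$ independent of $\eta$.

{\bf Step 2.} We show that $\Phi(I)=0$. Choose $m$ with $\kappa_m(\beta_m)>p$. Let $S_j$ be the diagonal matrix with $j$ entries $-\beta$ and $d-j$ entries $1$. For $\beta=\beta_m$ we have $\MM^-(S_m)=0<\MM^+(S_m)$. So we can fix $\beta$ slightly larger than $\beta_m$ such that $S_m\in\mathcal O$ and $\kappa_m(\beta)>p$. Put $\varphi_j=\Phi(S_j)$. Then $\varphi_m=0$.

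Let $j<m$ and let $\delta>0$ be small. Change the diagonal entries of $S_j$ independently, as follows. An entry $1$ becomes $-\beta$ with probability $\delta/(1+\beta)$. An entry $-\beta$ becomes $1$ with probability $\delta\beta/(1+\beta)$. The resulting random matrix has mean $(1-\delta)S_j$. By Step 1, Jensen's inequality applies to each entry in turn, so
\[
(1-\delta)^p\varphi_j\le\varphi_j+\delta\,b_j(\varphi_{j+1}-\varphi_j)+\delta\,c_j(\varphi_{j-1}-\varphi_j)+O(\delta^2).
\]
Letting $\delta\to0$, we find that $\varphi=(\varphi_0,\dots,\varphi_{m-1})$ satisfies $J_m(\beta)\varphi\le p\varphi$. Since $p<\kappa_m(\beta)$, \eqref{eq2.2} forces $\varphi=0$. In particular $\Phi(I)=\varphi_0=0$.

{\bf Step 3.} Let $S\notin\mathcal O$. Replacing $S$ by $-S$ if necessary, we may assume that $\MM^-(S)\ge0$. Let $|\xi|=1$. Along the ray $S-c\,\xi\otimes\xi$, $c\ge0$, the function $\MM^-$ decreases strictly to $-\infty$. At the point where it vanishes, either the matrix is $0$ or $\MM^+>0$. So the ray meets $\mathcal O\cup\{0\}$, where $\Phi=0$.

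By Step 1 it follows that $\Phi(S)\le\Phi(S+c\,\xi\otimes\xi)$ for all $c\ge0$. Raising the eigenvalues of $S$ one at a time to a common value $t$, we obtain $\Phi(S)\le\Phi(tI)=0$.
\end{proof}

To obtain smooth solutions we need a quantitative version. Below, $\operatorname{Lip}_qD^2v$ is the Lipschitz constant of $D^2v$ on a cube $q$.

\begin{lemma}\label{lm6.2}
Let $M\ge1$. There are constants $C_0,C_1,\dots$ with the following property. If $v\in C^\infty(\overline Y)$, $|D^2v|\le M$ and $\operatorname{Lip}_YD^2v\le M$, then for every $n\ge1$ there is $\psi\in C_c^\infty(Y)$ such that
\[
|\psi|\le\tfrac12,\qquad\|\psi\|_{C^l}\le C_l^{\,n}\quad(l\ge0),\qquad\int_YG(D^2v+D^2\psi)\le M^p2^{-n}.
\]
\end{lemma}
\begin{proof}
Put $G_\delta(X)=(|X|+\delta)^p$ if $\dist(X,\mathcal O^c)\le\delta$, and $G_\delta(X)=0$ otherwise. Then $G_\delta\downarrow G$ as $\delta\downarrow0$, and $G_\delta(X)\le G_{2\delta}(X')$ if $|X-X'|\le\delta$. By Lemma \ref{lm6.1} and compactness, there are $\delta\in(0,1)$ and a finite family $\mathcal F\subset C_c^\infty(Y)$ with the following property: for every $S$ with $|S|\le1$, some $\psi_S\in\mathcal F$ satisfies
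\begin{equation}\label{eq6.1}
\int_YG_{3\delta}(S+D^2\psi_S)\le\tfrac12 .
\end{equation}

We say that a cube $q=x+rY$ has {\em amplitude} $A>0$ for $v$ if
\[
|D^2v|\le A\ \text{ on }q,\qquad\operatorname{Lip}_qD^2v\le\delta A/\diam q .
\]
For such a cube let $S=D^2v(x)/A$ and $v'=v+Ar^2\psi_S((\cdot-x)/r)$. For $y\in Y$ put $X(y)=S+D^2\psi_S(y)$. There is $H\ge1$, depending only on $\mathcal F$, such that
\[
|A^{-1}D^2v'(x+ry)-X(y)|\le\delta,\qquad|X(y)|+3\le H,\qquad\operatorname{Lip}_qD^2v'\le HA/\diam q .
\]

Fix an integer $N\ge2H/\delta^2$ and divide $q$ into $N^d$ equal cubes $q'$. On each of them $\operatorname{Lip}_{q'}D^2v'\le\delta^2A/\diam q'$. Keep those $q'$ which contain a point where $D^2v'\notin\mathcal O$. A kept cube has amplitude $A'=\sup_{q'}|D^2v'|+\delta A$ for $v'$. If $x+ry$ lies in a kept cube, then
\[
\dist(X(y),\mathcal O^c)\le2\delta,\qquad A'\le(|X(y)|+3\delta)A\le HA .
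\]
So $(A')^p\le A^pG_{3\delta}(X(y))$. By \eqref{eq6.1},
\begin{equation}\label{eq6.2}
\sum_{q'\text{ kept}}(A')^p|q'|\le\tfrac12A^p|q| .
\end{equation}

Now divide $Y$ into cubes of side $1/N_0$, where $N_0\ge\sqrt d/\delta$. All of them have amplitude $M$. Apply the above step to each of these cubes, then to each kept cube, and so on, for $n$ generations. Let $\psi$ be the sum of all the functions added.

Almost everywhere outside the cubes kept in the last generation, the Hessian of $v+\psi$ lies in $\mathcal O$. Hence \eqref{eq6.2} gives the integral bound. The functions added in generation $j=0,\dots,n-1$ have disjoint supports. Their derivatives of order $l$ are bounded by $C(l,\mathcal F)\,MH^j(N_0N^j)^{l-2}$. Summing over $j$ gives the bounds in $C^l$. Since $H/N^2\le1/2$, it also gives $|\psi|\le1/2$ if $N_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
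The cases $F=\emptyset$ and $F=D$ are trivial. Otherwise put $U=D\setminus F$.

{\bf Step 1.} Using the regularized distance \cite[Chapter VI]{Stein}, choose $\rho\in C^\infty(U)$ which is comparable to $\min\{1,\dist(\cdot,\BR^d\setminus U)\}$ and satisfies $|D^l\rho|\le C(l)\rho^{1-l}$ for all $l$. Let $u_0=e^{-1/\rho}$. Then
\begin{equation}\label{eq6.3}
|D^lu_0|\le C(l)\rho^{-2l}u_0 .
\end{equation}
Subdividing the Whitney cubes of $U$, we partition $U$ into a locally finite family of non-overlapping cubes $q=x_q+r_q\overline Y$, with $r_q\le1$ and $r_q$ comparable to $\rho^2$ on $q$. The oscillation of $1/\rho$ on $q$ is bounded independently of $q$. Put $m_q=\min_qu_0$. By \eqref{eq6.3}, the functions $v_q(y)=u_0(x_q+r_qy)/m_q$ satisfy the assumptions of Lemma \ref{lm6.2} with one common $M$.

{\bf Step 2.} Let $\psi_q$ be given by Lemma \ref{lm6.2} for $v_q$ and
\[
n=n_q:=n_0+\big\lceil2p\log_2(1/r_q)+|x_q|\big\rceil,
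\]
where $n_0\ge1$ will be chosen below. Define
\[
u=u_0+m_q\psi_q\Big(\frac{\cdot-x_q}{r_q}\Big)\ \text{ on }q,\qquad u=0\ \text{ on }\BR^d\setminus U .
\]
Then $u\in C^\infty(U)$, and $u\ge m_q/2>0$ on $q$.

On bounded subsets of $U$ we have $n_q\le C+C|\log\rho|$. For every $l$ it follows that $|D^lu|\le C\rho^{-C}e^{-1/\rho}$ there, with $C$ depending on $l$, $n_0$ and the subset. Thus all derivatives of $u$ tend to zero at $\partial U$ faster than any power of the distance to $\partial U$. Hence $u\in C^\infty(\BR^d)$, $D^2u=0$ outside $U$, and $\{u=0\}\cap D=F$.

Moreover,
\[
\int_U\frac{G(D^2u)}{u^p}\le(2M)^p\sum_qr_q^{-2p}\,2^{-n_q}|q|\le(2M)^p\,2^{-n_0}\sum_q2^{-|x_q|}|q|\le C\,2^{-n_0}.
\]

{\bf Step 3.} At points where $D^2u\in\mathcal O$, let $a$ be the convex combination of $a_-(D^2u)$ and $a_+(D^2u)$ for which $\tr(aD^2u)=0$, and let $V=0$. At the other points of $U$ let $a=I$ and $V=\Delta u/u$. Outside $U$ let $a=I$ and $V=0$.

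Then $L\in\LL_\Lambda$ and $Lu=Vu$ everywhere. Also $|V|^p\le d^{p/2}G(D^2u)/u^p$ on $U$. For large $n_0$ this gives $\|V\|_{L^p}<\varepsilon$.
\end{proof}

\section{Zero sets for $L^p$ potentials}

\begin{proof}[Proof of Theorem \ref{th3}]
For $p<\kappa$ apply Theorem \ref{th2}. Let $p>\kappa$. A solution vanishing exactly on $K$ is non-trivial, so $C_p(K)=0$ by Theorem \ref{th1}. Conversely, let $C_p(K)=0$. Orsina and Ponce \cite{OP} construct $V\in L^p(D)$ and a smooth $u\ge0$ which vanishes exactly on $K$ and solves $-\Delta u+Vu=0$. It remains to note that $\Delta\in\LL_\Lambda$.
\end{proof}

For continuous coefficients the whole range $p>1$ is recovered.

\begin{corollary}
Let $a$ be continuous and positive definite in $D$, let $p>1$, and let $V\in L^p_{loc}(D)$. If $u\in W^{2,p}_{loc}(D)$ satisfies \eqref{eq1.1} a.e.\ and is non-trivial, then $C_p(Z(u))=0$.
\end{corollary}
\begin{proof}
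Choose $\Lambda>1$ with $\kappa(d,\Lambda)<p$. Every point has a connected neighborhood in which $L\in\LL_\Lambda$ after a linear change of variables. Such changes preserve $Z(u)$ and the $C_p$-null sets. By Theorem \ref{th5.2}, in this neighborhood either $u=0$ a.e., or $u>0$ a.e.\ and $Z(u)$ is $C_p$-null. Since $D$ is connected, the second alternative holds everywhere.
\end{proof}

\begin{example}
The test defining $N_V$ also gives the strong maximum principle for potentials outside $L^{d/2}_{loc}$. Let $\Sigma$ be an affine subspace of codimension $j\ge1$, and let
\[
V=\dist(\cdot,\Sigma)^{-\alpha},\qquad0<\alpha<\min\{2,j/\kappa\}.
\]
For $\kappa<s<j/\alpha$ we have $(\fint_{B(x,t)}V^s)^{1/s}\le Ct^{-\alpha}$, so $N_V=\emptyset$. By Theorem \ref{th5.2}, non-trivial $L^s$-supersolutions have no zeros. On the other hand, $V$ is not in $L^{d/2}$ near any point of $\Sigma$ if $\alpha\ge2j/d$.
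\end{example}

\begin{remark}
Definition \ref{def2.1} involves only $\MM^-$, so Theorem \ref{th5.2} applies to fully nonlinear equations. Suppose that $\mathcal G(x,S)-\mathcal G(x,S')\ge\MM^-(S-S')$ for all $x,S,S'$. Let $p>\kappa$ and $V\in L^p_{loc}(D)$. Let $u\ge v$ be functions in $W^{2,p}_{loc}(D)$ such that
\[
\mathcal G(x,D^2u)-\mathcal G(x,D^2v)\le V\cdot(u-v)\quad\text{a.e.}
\]
Then either $u=v$ a.e., or the contact set $Z(u-v)$ is contained in the $C_p$-null set $N_V$.
\end{remark}

\end{document}
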